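\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\IP}{\operatorname{IP}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\title[An elementary proof of the Composition Lemma]
{An elementary proof of the Composition Lemma for $n$-dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Chernikov and He that substituting arbitrary functions of at most $k$ variables into a formula of an $n$-dependent structure yields an $nk$-dependent relation. We also prove its sharper form in terms of covering numbers. The argument works directly from the definition of $n$-dependence, without indiscernibles, Ramsey theory, compactness or type counting.
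\end{abstract}

\maketitle

\section{Introduction}

Shelah's notion of $n$-dependence \cite{Sh1,Sh2} is the higher-arity version of NIP in which a formula is forbidden to shatter large $n$-dimensional boxes (Definition~\ref{def:ip}). Chernikov, Palac\'in and Takeuchi \cite{CPT} supplied its two standard tools, a higher-arity Sauer--Shelah lemma and a characterization by hypergraph indiscernibles. Many of the known examples of $n$-dependent theories, such as multilinear forms over NIP fields \cite{CHII,CHIII}, are verified using quantifier elimination and some case of the following result.

\begin{theorem*}[Composition Lemma; Chernikov and He \cite{CHe}]
Let $n,k\geq1$ and $\cL\subseteq\cL'$, and suppose that the $\cL$-reduct of an $\cL'$-structure $\cM$ is $n$-dependent. Consider a formula
\[
 \psi(y_0;y_1,\ldots,y_{nk})
 =\rho\bigl((t_\alpha((y_s)_{s\in S_\alpha}))_{\alpha\in I}\bigr),
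\]
in which $\rho$ is an $\cL$-formula, $I$ is finite, each $t_\alpha$ is an $\cL'$-definable map, and each $S_\alpha\subseteq\{0,\ldots,nk\}$ has at most $k$ elements. Then $\psi$ is $nk$-dependent.
\end{theorem*}

Chernikov and Hempel proved the case $n=1$ by counting types, first for $k=2$ \cite[Theorem~5.12]{CHII} and then for all $k$ \cite[Theorem~3.24]{CHIII}, and they conjectured the general statement \cite[Conjecture~3.27]{CHIII}. Their results also motivated Walsberg's $k$-trace definability \cite{Wal}. Chernikov and He settled the conjecture in a sharper form, which depends only on how many of the \emph{supports} $S_\alpha$ are needed to cover the variables \cite[Theorem~4.1]{CHe}, and showed that the bounds are optimal \cite[Section~5]{CHe}. Their proof uses indiscernible arrays indexed by the generic ordered partite hypergraph, whose existence rests on structural Ramsey theory. At each stage a support is either removed, by a refinement of the collapse of indiscernibles, or compressed to a point, by automorphisms and compactness.

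We prove the sharper form (Theorem~\ref{thm:composition}) without using any earlier result. The idea is to strengthen the statement. Call a finite set $\Phi$ of formulas \emph{free} if, however we color the points of a finite box by members of $\Phi$, some array with the given supports satisfies at each point the formula placed there (Definition~\ref{def:free}). A counterexample to the Composition Lemma would make $\{\rho,\neg\rho\}$ free. Proposition~\ref{prop:main} says that, in an $n$-dependent structure, \emph{every free set is consistent}, provided that no $n$ supports cover all the coordinates.

The gain is that freeness only asks formulas to hold, and never to fail. It is therefore preserved by existential quantification, and we can remove a support just by quantifying out its variables. We do not have to recover a single formula that codes a generic hypergraph, which is the task performed by indiscernibles in \cite{CHe}. The only other tool is the observation that a coloring of a product $Y\times B$ is a coloring of $Y$ by colorings of $B$ (Lemma~\ref{lem:blocks}).

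Several ingredients have earlier sources. The two operations on supports in our induction are versions of the removal and compression of \cite[Lemmas~3.3 and~3.4]{CHe}. Existential formulas asserting that a pattern on a finite box is realized occur in the proof of the Array Shattering Lemma \cite[Lemma~3.23]{CHIII}; see also \cite[Proposition~5.1]{CHe}. The use of conjunctions in Lemma~\ref{lem:disjoint} is in the spirit of the familiar reduction of $k$-$\mathrm{TP}_2$ to $\mathrm{TP}_2$; see \cite[Proposition~5.7]{KKS}.

In Section~\ref{sec:local} we record a by-product: $n$-dependence is needed only for existentially quantified conjunctions of instances of $\rho$ and $\neg\rho$.

\section{$n$-dependence and free sets of formulas}\label{sec:free}

Throughout Sections~\ref{sec:free} and~\ref{sec:consistency}, $\cN$ is a fixed structure, possibly many-sorted. We write $\cN^x$ for the set of values of a finite tuple of variables $x$, and $[m]$ for $\{1,\ldots,m\}$. A finite set of formulas is \emph{consistent} if its members have a common solution in $\cN$.

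\begin{defn}\label{def:ip}
Let $n\geq1$. A formula $\varphi(x;y_1,\ldots,y_n)$ has $\IP_n$ if for each $m$ there are tuples $b^j_i$ ($j\in[n]$, $i\in[m]$) and $e_A$ ($A\subseteq[m]^n$) such that, for all $A$ and all $i_1,\ldots,i_n$,
\[
 \cN\models\varphi(e_A;b^1_{i_1},\ldots,b^n_{i_n})
 \quad\Longleftrightarrow\quad (i_1,\ldots,i_n)\in A.
\]
Otherwise $\varphi$ is \emph{$n$-dependent}. The structure $\cN$ is \emph{$n$-dependent} if all such formulas are.
\end{defn}

For fixed $m$ the condition is first-order, so $n$-dependence is a property of the theory of $\cN$. Allowing parameters in $\varphi$ makes no difference, as they can be appended to every $e_A$.

\subsection{Arrays and colorings}

Fix a finite nonempty set $V$. A \emph{box} is a product $Y=\prod_{v\in V}Y_v$ of finite nonempty sets. For $S\subseteq V$ put $Y_S:=\prod_{v\in S}Y_v$, and let $p|_S\in Y_S$ be the projection of $p\in Y$. The set $Y_\varnothing$ has one point.

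A \emph{support family} is a finite indexed family $\cS=(S_\alpha)_{\alpha\in I}$ of subsets of $V$. Empty and repeated supports are allowed. We consider formulas in variables $x=(x_\alpha)_{\alpha\in I}$, where the $x_\alpha$ are disjoint finite tuples. An \emph{$\cS$-array on $Y$} is a family $a=(a_\alpha)_{\alpha\in I}$ of arbitrary maps $a_\alpha:Y_{S_\alpha}\to\cN^{x_\alpha}$. Its value at $p\in Y$ is
\[
 a(p):=\bigl(a_\alpha(p|_{S_\alpha})\bigr)_{\alpha\in I}\in\cN^x.
\]

\begin{defn}\label{def:free}
Let $\Phi$ be a finite nonempty set of formulas in $x$. An $\cS$-array $a$ on $Y$ \emph{realizes} a coloring $g:Y\to\Phi$ if $a(p)$ satisfies the formula $g(p)$ for every $p\in Y$. The set $\Phi$ is \emph{$\cS$-free} if every coloring of every box by $\Phi$ is realized by some $\cS$-array.
\end{defn}

When we speak of all $\cS$-free sets, the lengths and sorts of the tuples $x_\alpha$ are allowed to vary. Coloring a one-point box shows that each individual member of a free set has a solution.

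\subsection{Block formulas}

An $\cS$-array on a fixed box $B$ is just a finite tuple from $\cN$. Precisely, it is a value of the variables
\[
 x^B=(x^B_\alpha)_{\alpha\in I},
 \qquad x^B_\alpha:=(x_{\alpha,u})_{u\in B_{S_\alpha}},
\]
where the $x_{\alpha,u}$ are disjoint copies of $x_\alpha$. For a coloring $h:B\to\Phi$, the formula
\[
 \theta_h(x^B):=\bigwedge_{q\in B}h(q)\bigl((x_{\alpha,q|_{S_\alpha}})_{\alpha\in I}\bigr)
\]
says that this array realizes $h$. Let $\Phi[B]$ be the finite set of all the formulas $\theta_h$.

\begin{lemma}[Passing to blocks]\label{lem:blocks}
If $\Phi$ is $\cS$-free, then so is $\Phi[B]$, for every box $B$.
\end{lemma}

\begin{proof}
Let $p\mapsto\theta_{h_p}$ be a coloring of a box $Y$. Regard $Y\times B$ as the box $\prod_{v}(Y_v\times B_v)$, and take an $\cS$-array $a$ on it realizing $(p,q)\mapsto h_p(q)$. For $w\in Y_{S_\alpha}$ put
\[
 \widehat a_\alpha(w):=\bigl(a_\alpha(w,u)\bigr)_{u\in B_{S_\alpha}}.
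\]
Then $\widehat a$ is an $\cS$-array on $Y$. Its value at $p$ is the array on $B$ whose value at $q$ is $a(p,q)$. That array realizes $h_p$, so $\widehat a(p)$ satisfies $\theta_{h_p}$.
\end{proof}

\section{The consistency of free sets}\label{sec:consistency}

For $n\geq1$, call $\cS$ \emph{$n$-small} if $V$ is not the union of $n$ or fewer of the supports $S_\alpha$. We first treat disjoint supports, and then show how to make one support disjoint from the others.

\begin{lemma}[Disjoint supports]\label{lem:disjoint}
Suppose that $\cN$ is $n$-dependent, $\cS$ is $n$-small, and $S_\alpha\cap S_\beta=\varnothing$ whenever $\alpha\neq\beta$. Then every $\cS$-free set is consistent.
\end{lemma}

\begin{proof}
\emph{Step 1: any two members $\varphi,\varphi'$ of any $\cS$-free set have a common solution.}

If some $v\in V$ lies in no support, take a box with two points, differing only at $v$, and color them $\varphi$ and $\varphi'$. An array realizing this coloring has the same value at both points, and we are done.

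Otherwise, as $\cS$ is $n$-small, there are distinct indices $\alpha_0,\ldots,\alpha_n$ with nonempty supports. Pick $v_j\in S_{\alpha_j}$. Given $m$, let $Y_{v_0}$ be the power set of $[m]^n$, let $Y_{v_j}=[m]$ for $j\in[n]$, and let the other factors of $Y$ be singletons. Color the point $(A,i_1,\ldots,i_n)$ by $\varphi$ if $(i_1,\ldots,i_n)\in A$, and by $\varphi'$ otherwise. Let $a$ realize this coloring. If $\varphi\wedge\varphi'$ has no solution, then
\[
 \cN\models\varphi\bigl(a(A,i_1,\ldots,i_n)\bigr)
 \quad\Longleftrightarrow\quad(i_1,\ldots,i_n)\in A.
\]
By disjointness, for $j\in[n]$ the $\alpha_j$-component of $a(A,i_1,\ldots,i_n)$ depends only on $i_j$, and the remaining components depend only on $A$. Since $m$ was arbitrary, $\varphi(z;x_{\alpha_1},\ldots,x_{\alpha_n})$ has $\IP_n$, where $z$ lists the remaining variables. This is a contradiction.

\smallskip
\emph{Step 2: if $\Phi$ is $\cS$-free, then so is $\{\varphi\wedge\varphi':\varphi,\varphi'\in\Phi\}$.}

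A coloring of a box $B$ by this set has the form $q\mapsto h(q)\wedge h'(q)$ for some $h,h':B\to\Phi$. By Lemma~\ref{lem:blocks}, Step~1 applies to $\Phi[B]$, so $\theta_h$ and $\theta_{h'}$ have a common solution. This is an array on $B$ realizing both $h$ and $h'$, as required.

\smallskip
Starting from an $\cS$-free set $\Phi$, apply Step~2 a total of $r$ times, where $2^r\geq|\Phi|$. We obtain a free set with a member equivalent to $\bigwedge\Phi$, and that member has a solution.
\end{proof}

Given $\beta\in I$, define two new support families on $V$:
\[
 \cS^-:=(S_\alpha)_{\alpha\in I\setminus\{\beta\}},
 \qquad
 \cS':=(S'_\alpha)_{\alpha\in I},
 \quad\text{where}\quad
 S'_\alpha:=
 \begin{cases}
  S_\beta,&\alpha=\beta,\\
  S_\alpha\setminus S_\beta,&\alpha\neq\beta.
 \end{cases}
\]
They correspond to removal and compression in \cite{CHe}.

\begin{lemma}[Separating a support]\label{lem:separate}
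If every $\cS^-$-free set is consistent, then every $\cS$-free set is $\cS'$-free.
\end{lemma}

\begin{proof}
Let $\Phi$ be $\cS$-free and let $g:Y\to\Phi$ be a coloring of a box. Put $E:=S_\beta$ and $J:=V\setminus E$, so that $Y=Y_E\times Y_J$. Form a box $B$ from $Y$ by shrinking each factor $Y_v$ with $v\in E$ to a point. We identify $B$ with $Y_J$, and $B_{S_\alpha}$ with $Y_{S_\alpha\setminus E}$. In particular, $x^B_\beta$ is a single copy of $x_\beta$.

Consider the set
\[
 \Psi:=\{\exists x^B_\beta\,\theta_h\ :\ \theta_h\in\Phi[B]\}
\]
of formulas in $(x^B_\alpha)_{\alpha\neq\beta}$. It is $\cS^-$-free: lift a coloring by $\Psi$ to a coloring by $\Phi[B]$, realize the lift using Lemma~\ref{lem:blocks}, and discard the $\beta$-component of the array. By hypothesis, $\Psi$ has a common solution. Under our identifications, this solution is a family of maps
\[
 a_\alpha:Y_{S_\alpha\setminus E}\to\cN^{x_\alpha}\qquad(\alpha\neq\beta).
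\]
For each $e\in Y_E$ it satisfies $\exists x^B_\beta\,\theta_h$ for the coloring $h=g(e,\cdot)$ of $B$. Let $a_\beta(e)$ be a witness. By the definition of $\theta_h$, the tuple
\[
 \bigl(a_\beta(e),\,(a_\alpha(q|_{S_\alpha\setminus E}))_{\alpha\neq\beta}\bigr)
\]
satisfies $g(e,q)$ for all $e\in Y_E$ and $q\in Y_J$. Thus $(a_\alpha)_{\alpha\in I}$ is an $\cS'$-array realizing $g$.
\end{proof}

\begin{prop}\label{prop:main}
If $\cN$ is $n$-dependent and $\cS$ is $n$-small, then every $\cS$-free set is consistent.
\end{prop}

\begin{proof}
We argue by induction on $\sum_{\alpha\in I}|S_\alpha|$. If the supports are pairwise disjoint, Lemma~\ref{lem:disjoint} applies. Otherwise choose $\beta$ such that $S_\beta$ meets $S_\alpha$ for some $\alpha\neq\beta$. Both $\cS^-$ and $\cS'$ then have a smaller sum. Both are $n$-small, since we have only deleted or shrunk supports. By the induction hypothesis for $\cS^-$ and Lemma~\ref{lem:separate}, every $\cS$-free set is $\cS'$-free. By the induction hypothesis for $\cS'$, it is consistent.
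\end{proof}

\section{The Composition Lemma}

We now deduce the full statement of \cite[Theorem~4.1]{CHe}. As in that paper, the \emph{covering number} of a support family is the minimum of
\[
 |\mathcal F|+\Bigl|V\setminus\bigcup\mathcal F\Bigr|
\]
over all sets $\mathcal F$ of nonempty supports.

\begin{theorem}\label{thm:composition}
Let $\cM$ be an $\cL'$-structure and let $\cN$ be its reduct to $\cL\subseteq\cL'$. Let $d\geq1$, and let $\cS=(S_\alpha)_{\alpha\in I}$ be a support family on $V=\{0,\ldots,d\}$ with covering number $c$. Given an $\cL$-formula $\rho((x_\alpha)_{\alpha\in I})$ and $\cL'$-definable maps $t_\alpha((y_s)_{s\in S_\alpha})$ with values in $\cN^{x_\alpha}$, put
\[
 \psi(y_0;y_1,\ldots,y_d):=\rho\bigl((t_\alpha((y_s)_{s\in S_\alpha}))_{\alpha\in I}\bigr).
\]
\begin{enumerate}
\item If $c\geq2$ and $\psi$ has $\IP_d$ in $\cM$, then some $\cL$-formula has $\IP_{c-1}$ in $\cN$.
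\item If $d=nk$ with $n,k\geq1$, all supports have size at most $k$, and $\cN$ is $n$-dependent, then $\psi$ is $nk$-dependent.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $\psi$ has $\IP_d$. We check that $\{\rho,\neg\rho\}$ is $\cS$-free in $\cN$. Let $g:Y\to\{\rho,\neg\rho\}$ be a coloring of a box. We may assume that $Y_1,\ldots,Y_d\subseteq[m]$ for some $m$. Take tuples $b^s_i$ and $e_A$ in $\cM$ as in Definition~\ref{def:ip}, for $\psi$ and this $m$. For $i\in Y_0$ put $b^0_i:=e_{A_i}$, where
\[
 A_i:=\{q\in Y_1\times\cdots\times Y_d: g(i,q)=\rho\}.
\]
Define $a_\alpha(u):=t_\alpha((b^s_{u_s})_{s\in S_\alpha})$ for $u\in Y_{S_\alpha}$. For every $p\in Y$ we have
\[
 \cN\models\rho(a(p))
 \quad\Longleftrightarrow\quad
 \cM\models\psi(b^0_{p_0};b^1_{p_1},\ldots,b^d_{p_d})
 \quad\Longleftrightarrow\quad g(p)=\rho,
\]
so $a$ realizes $g$.

The set $\{\rho,\neg\rho\}$ is inconsistent. By Proposition~\ref{prop:main}, $\cN$ therefore fails to be $n$-dependent for every $n\geq1$ such that $\cS$ is $n$-small. Part~(1) follows because fewer than $c$ supports cannot cover $V$. Part~(2) follows because $n$ sets of size at most $k$ cannot cover $nk+1$ points.
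\end{proof}

\begin{remark}
The array representation bound \cite[Proposition~3.5]{CHe} follows in the same way. Every finite $V$-partite hypergraph embeds in the generic one, so an $\cS$-array representing the generic hypergraph via $\rho$ shows, by restriction, that $\{\rho,\neg\rho\}$ is $\cS$-free.
\end{remark}

\section{Dependence of the reduct}\label{sec:local}

It is not enough in the Composition Lemma to assume that $\rho$ itself is $n$-dependent under all partitions of its variables \cite[Proposition~5.2]{CHe}. Our proof identifies a class of formulas that does suffice. Call a formula \emph{$\rho$-primitive} if it is logically equivalent to one of the form
\[
 \exists z\,\Bigl(\bigwedge_{i<r}\rho(w_i)\wedge\bigwedge_{j<r'}\neg\rho(w'_j)\Bigr),
\]
where $z$, $w_i$ and $w'_j$ are tuples of variables, not necessarily disjoint.

\begin{prop}\label{prop:local}
In Theorem~\ref{thm:composition}(1), the formula with $\IP_{c-1}$ can be chosen $\rho$-primitive. In Theorem~\ref{thm:composition}(2), the hypothesis on $\cN$ can be weakened to the assumption that every $\rho$-primitive formula is $n$-dependent under every partition of its variables into $n+1$ blocks.
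\end{prop}

\begin{proof}
The $\rho$-primitive formulas include $\rho$ and $\neg\rho$, and they are closed under renaming variables, conjunction and existential quantification. These are the only operations used to build new free sets in Lemmas~\ref{lem:blocks}, \ref{lem:disjoint} and~\ref{lem:separate}. Hence those lemmas and Proposition~\ref{prop:main} hold, with the same proofs, when all free sets in their hypotheses and conclusions are required to consist of $\rho$-primitive formulas. The only appeal to $n$-dependence is in Step~1 of Lemma~\ref{lem:disjoint}, and it concerns a member of such a set. The proof of Theorem~\ref{thm:composition} now gives both assertions.
\end{proof}

For $n=1$ and the supports $V\setminus\{v\}$, $v\in V$, a result of this kind is \cite[Proposition~5.1]{CHe}, which in addition specifies some of the variables to be quantified. Proposition~\ref{prop:local} applies to every $n$ and every support family.

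\end{document}
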